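\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Accumulating resonances and their widths]{Resonances in a Nonlocal Model of Quantum Optics: Accumulation, Sharp Widths and Uniform Asymptotics}
\author{Claude}
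\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the resonances of one photon coupled to a cloud of two-level atoms with transition frequency $\Omega$. For every bounded, compactly supported density, in every dimension, we show that infinitely many non-real resonances accumulate at $\Omega$, and we obtain a universal lower bound on their widths with optimal exponent. For a homogeneous cloud with smooth boundary, the widths obey the optimal bound $|\Im\omega|\le C|\Omega-\omega|^3$, and their sum over $|\Omega-\omega|<r$ is asymptotic to a positive multiple of $r^2$. For small high contrast inclusions we derive estimates that are uniform in the index of the resonance and need no simplicity assumption. This answers a question of Hiltunen, Kraisler, Schotland and Weinstein.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-lived states of a cloud of two-level atoms that shares one excitation with a quantized scalar field. In the model of Kraisler and Schotland \cite{KS}, the photon amplitude $\psi$ and the atomic amplitude $\phi$ evolve under the Hamiltonian
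\begin{equation}
H=\begin{pmatrix}c(-\Delta)^{1/2}&g\sqrt{\rho}\\ g\sqrt{\rho}&\Omega\end{pmatrix}.
\end{equation}
Here $\Omega>0$ is the atomic frequency and $g$ is the coupling constant. We always assume that the density $\rho\in L^\infty(\R^d)$ is nonnegative, compactly supported and not almost everywhere zero. Dividing frequencies by $c$ and replacing $\rho$ by $g^2\rho/c^2$, we take $c=g=1$. A state of frequency $\omega\ne\Omega$ then satisfies
\begin{equation}\label{eq:pde}
\bigl((-\Delta)^{1/2}-\omega\bigr)\psi=\frac{\rho}{\Omega-\omega}\,\psi .
\end{equation}
A \emph{resonance} is a frequency with $\Re\omega>0$ at which \eqref{eq:pde} has a nonzero outgoing solution. Its \emph{width} is $\Gamma=-\Im\omega\ge0$. Positive eigenvalues of $H$, if there are any, are counted as resonances of width zero.

Hiltunen, Kraisler, Schotland and Weinstein \cite{HKSW} studied the high contrast densities $\eps^{-1}s_0\one_{\eps D}$. For $d=2,3$, the limit $\eps\to0$ is governed by the eigenvalues $\mu_j$ of $s_0(-\Delta)^{-1/2}$ compressed to $D$. For one fixed simple eigenvalue $\mu_j<\Omega$, and for $\eps$ below a threshold depending on $j$, they constructed a resonance $\omega_j(\eps)$ near $\Omega-\mu_j$ and found the leading terms of its shift and width \cite[Theorems 3.7 and 3.8]{HKSW}. In \cite[Section 4]{HKSW} they asked for bounds that are uniform in $j$, and conjectured that for fixed $\eps$ the resonances accumulate at $\Omega$.

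We settle both points and determine the size of the widths. Theorem~\ref{thm:general} needs no small parameter and no regularity. It states that for every density and every $d\ge1$, the resonances $\omega_j$ accumulate at $\Omega$ according to a Weyl law, and that
\[
\sum_j\frac{\Gamma_j}{|\Omega-\omega_j|}<\infty,\qquad \sum_j\frac{\Gamma_j}{|\Omega-\omega_j|^2}=\infty .
\]
In particular, infinitely many of them are non-real. We prove this without excluding embedded eigenvalues, which is a delicate matter for nonlocal operators \cite{ILS,ZCV}. Theorem~\ref{thm:smooth} treats a constant density on a smooth domain of any size, and gives
\[
\Gamma_j\le C|\Omega-\omega_j|^3,\qquad \sum_{|\Omega-\omega_j|<r}\Gamma_j\sim\kappa r^2\quad (r\to0),\qquad \kappa>0 .
\]
The exponent $3$ is optimal, and the second formula shows that the exponent $2$ in the divergent series is optimal. Theorem~\ref{thm:uniform} locates all the resonances of a high contrast inclusion near $\Omega$ at once, for any shape and any multiplicities. For a smooth inclusion in three dimensions it yields
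\[
C^{-1}\eps j^{-2/3}\le \Omega-\mu_j-\Re\omega_j(\eps)\le C\eps j^{-2/3},\qquad 0\le-\Im\omega_j(\eps)\le C\eps^2j^{-1},
\]
where neither $C$ nor the admissible range of $\eps$ depends on $j$.

Accumulation of eigenvalues at a pole of an operator function has been studied by Engstr\"om, Langer and Tretter \cite{ELT} in the self-adjoint case and by Engstr\"om and Torshage \cite{ET} in the non-self-adjoint case. Our Weyl law is a result of Keldysh type \cite{Markus}. The main contributions of this paper are the statements on widths and the uniform estimates. A different cubic law, in terms of the number of atoms, is known for finite atomic chains; see \cite{ZM}. Our proofs use the time delay of scattering theory \cite{Smith}, Wiener--Hopf factorization for the half Laplacian \cite{Kwasnicki}, and the boundary singularities of pseudodifferential Dirichlet problems \cite{Eskin,Grubb}. We also prove an analogue for holomorphic families of Kahan's theorem on nearly Hermitian matrices \cite{Kahan}.

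Section~\ref{sec:general} deals with general densities, Section~\ref{sec:smooth} with smooth inclusions, and Section~\ref{sec:contrast} with the high contrast limit. Section~\ref{sec:discussion} lists what remains open. The appendices contain the facts that we need about the Green's function and about holomorphic families of operators.

\section{Resonances for general densities}\label{sec:general}

\subsection{The integral equation}
Inner products are antilinear in the first argument. We write $\Lambda=(1-\Delta)^{1/2}$, $\|f\|_s=\|\Lambda^sf\|_{L^2}$, $\|f\|=\|f\|_0$ and $\la\xi\ra=(1+|\xi|^2)^{1/2}$. The notation $a\asymp b$ means $a/C\le b\le Ca$. Let $D=\{\rho>0\}$ and $v=\sqrt\rho$. Functions on $D$ are extended by zero, and $\chi\in C_c^\infty(\R^d)$ is real and equal to one near $\overline D$.

Let $G^\omega$ be the outgoing resolvent of $(-\Delta)^{1/2}$, continued from $\Im\omega>0$ to $\Re\omega>0$. We set
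\begin{equation}\label{eq:P}
P(\omega)=\Lambda^{-1}+\chi(G^\omega-\Lambda^{-1})\chi,\qquad
F(\omega)f(\theta)=\frac{\sqrt\pi\,\omega^{(d-1)/2}}{(2\pi)^{d/2}}\,\hat f(\omega\theta),\quad\theta\in\Sp .
\end{equation}
By Appendix~\ref{app:G}, $P(\omega)-\Lambda^{-1}$ is a holomorphic family of pseudodifferential operators of order $-2$, and
\begin{equation}\label{eq:jump}
G^\omega-(G^{\bar\omega})^*=2\iu F(\bar\omega)^*F(\omega).
\end{equation}
The operator $\Theta=(1-\Delta_{\Sp})^{-d}$, which is the identity on $\C^2$ if $d=1$, is Hilbert--Schmidt. Since $F(\omega)$ has a smooth kernel, $\|\chi F(\bar\omega)^*a\|_s\le C_s\|\Theta a\|$ for every $s$, locally uniformly in $\omega$. The same holds for derivatives in $\omega$.

As in \cite[Section 3.1]{HKSW}, the resonances are the characteristic values $\omega\neq\Omega$ of
\begin{equation}
A(\omega)=\omega-\Omega+K(\omega),\qquad K(\omega)=vP(\omega)v\quad\text{on }L^2(D),
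\end{equation}
that is, the points where $A(\omega)$ is not injective. They are counted with algebraic multiplicity \cite{GS}. The operator $K(\omega)$ belongs to the Schatten class $\mathfrak S_q$ for all $q>d$. For $\Im\omega>0$ we have $\Im K(\omega)\ge0$, and hence
\begin{equation}\label{eq:upper}
\|A(\omega)^{-1}\|\le1/\Im\omega .
\end{equation}
By the analytic Fredholm theorem, $\Omega$ is the only possible accumulation point of resonances in $\Re\omega>0$. Fix $0<r_0<\Omega$. We list the resonances $\omega_j$ in $|\omega-\Omega|<r_0$ by decreasing distance from $\Omega$, and write
\[
z_j=\Omega-\omega_j,\qquad \Gamma_j=\Im z_j\ge0 .
\]

\begin{theorem}\label{thm:general}
Let $d\ge1$, and let $\rho\not\equiv0$ be bounded, nonnegative and compactly supported.
\begin{enumerate}
\item The sequence $\omega_j$ is infinite. If $\mathbb B^d$ denotes the unit ball, then
\[
\Omega-\omega_j=\Bigl(\frac{|\mathbb B^d|}{(2\pi)^d}\int_{\R^d}\rho^d\d x\Bigr)^{1/d}j^{-1/d}\,(1+o(1)),\qquad j\to\infty .
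\]
\item We have $\sum_j\Gamma_j/|z_j|<\infty$ and $\sum_j\Gamma_j/|z_j|^2=\infty$.
\end{enumerate}
\end{theorem}

\subsection{The problem at the atomic frequency}
At $\omega=\Omega$ the cloud acts as a perfect reflector. Write $F=F(\Omega)$, and let $Y$ be the closure of $vL^2(D)$ in $H^{-1/2}(\R^d)$. The form $\la f,P(\Omega)f\ra$ is represented on $Y$ by a compact perturbation of the identity, and its imaginary part is $\|Ff\|^2$. This operator and its adjoint therefore have the same finite-dimensional kernel $N$, and $F$ vanishes on $N$. We do not assume that $N=\{0\}$.

Let $M$ and $F_0$ be the restrictions of this operator and of $F$ to $Y_1=Y\ominus N$. Let $B\phi$ be the projection of $v\phi$ onto $Y_1$. Then $M$ is invertible, $M-1$ is compact, $B$ has dense range, and
\begin{equation}\label{eq:factor}
K(\Omega)=B^*MB,\qquad Fv=F_0B,\qquad M-M^*=2\iu F_0^*F_0 .
\end{equation}
The last identity implies that $S_0=1-2\iu F_0M^{-1}F_0^*$ is unitary on $L^2(\Sp)$.

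Part 2 of the next lemma is the source of the lower bound on the widths. The idea is that a square-integrable induced density could not absorb any momentum from the incident wave.

\begin{lemma}\label{lem:virial}\leavevmode
\begin{enumerate}
\item The operator $K(\Omega)$ is injective, and hence so is $B$.
\item The set of $a\in L^2(\Sp)$ for which $vF^*a$ lies in the range of $K(\Omega)$ is not dense.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $K(\Omega)\phi=vF^*a$. Put $f=v\phi$ and $u=F^*a-G^\Omega f$. Then $u\in H^1_{\rm loc}$ vanishes almost everywhere on $D$, and therefore so does $\nabla u$. Recall that $f$ vanishes outside $D$.

\emph{Part 1.} Let $a=0$. Then $\|Ff\|^2=-\Im\la f,u\ra=0$, so $\hat f$ vanishes on $|\xi|=\Omega$. Thus $\hat u=-\hat f/(|\xi|-\Omega)$ is locally Lipschitz, and $\la\xi\ra\hat u$ and $\xi\cdot\nabla\hat u$ belong to $L^2$. By Plancherel's theorem,
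\[
0=2(2\pi)^d\Re\bigl\la f,(x\cdot\nabla+\tfrac d2)u\bigr\ra=\int(|\xi|-\Omega)\operatorname{div}\bigl(\xi|\hat u|^2\bigr)\d\xi=-\int|\xi||\hat u|^2\d\xi .
\]
Hence $u=0$ and $\phi=0$.

\emph{Part 2, $d\ge2$.} By \eqref{eq:factor}, $B\phi=M^{-1}F_0^*a$, so that $S_0a=a-2\iu Ff$. By \eqref{eq:jump}, the imaginary part of $\la f,-\iu\p_1u\ra=0$ reads $\Im\la Ff,\theta_1a\ra=\la Ff,\theta_1Ff\ra$. This is the same as
\[
\la S_0a,\theta_1S_0a\ra=\la a,\theta_1a\ra .
\]
If this held for a dense set of $a$, the compact normal operator $S_0-1$ would commute with multiplication by $\theta_1$. The latter has no eigenvalues, so $S_0=1$. The form of $M^{-1}$ would then vanish on the range of $F_0^*$. This range has infinite dimension, because for $a\ne0$ the real-analytic function $F^*a$ cannot vanish almost everywhere on $D$. This contradicts the compactness of $M^{-1}-1$.

\emph{Part 2, $d=1$.} We show that $u=0$, which gives $f=0$ and $a=0$. The function $u$ is bounded, $u'$ is bounded outside a compact set, and $(|\p|-\Omega)u=-f$, where $|\p|=(-\Delta)^{1/2}$. Treating real and imaginary parts separately, we may assume that $u$ and $f$ are real.

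Let $u_R=\chi_Ru$, where $\chi_R(x)=\chi_1(x/R)$ and $\chi_1\in C_c^\infty(-2,2)$ equals one on $[-1,1]$. For large $R$ we have $|\p|u_R=\Omega u_R-f+e_R$, where $e_R=[|\p|,\chi_R]u$. The commutator has norm $O(1/R)$ on $L^2$, and $|\p|(u\one_{|x|>4R})=O(1/R)$ on $|x|\le 2R$. Hence $\|e_R\|=O(R^{-1/2})$.

Let $\mathsf H$ be the Hilbert transform, so that $|\p|=\mathsf H\p$. We apply Cotlar's identity $(\mathsf Hg)^2-g^2=2\mathsf H(g\mathsf Hg)$ to $g=u_R'$. Since $u_R'f=0$, we obtain
\[
(|\p|u_R)^2-(u_R')^2=\Omega|\p|(u_R^2)+2\mathsf H(u_R'e_R).
\]
At almost every $x\in D$ we have $u_R(x)=u_R'(x)=0$. The singular integral formula for $|\p|$ then gives
\[
\frac\Omega\pi\int\frac{u_R(x')^2}{(x-x')^2}\d x'\le2\mathsf H(u_R'e_R)(x).
\]
The right side tends to zero in measure on $D$. To see this, use the weak $(1,1)$ inequality for the part of $u_R'e_R$ in a fixed large interval, and the Cauchy--Schwarz inequality for the rest. Thus $u=0$.
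\end{proof}

\subsection{Counting the resonances}
Let $T=B^*B$. This is a finite rank perturbation of $v\Lambda^{-1}v$. By the Birman--Solomyak theorem \cite{BS}, the number of its eigenvalues above $r$ is
\begin{equation}\label{eq:BS}
\frac{|\mathbb B^d|}{(2\pi r)^d}\int\rho^d\d x\;(1+o(1)),\qquad r\to0 .
\end{equation}
We join $T-z$ to $A(\Omega-z)$ by the family
\[
A_\tau(z)=(1-\tau)T+\tau K(\Omega-z)-z .
\]
The parameter $\tau$ ranges over the set $\mathcal U\subset\C$ on which $M_\tau=1+\tau(M-1)$ is invertible. This set has discrete complement and contains $0$ and $1$. Define $\Phi_z:L^2(D)\to Y_1\oplus L^2(D)$ by $\Phi_z\phi=(B\phi,|z|^{1/2}\phi)$.

\begin{lemma}\label{lem:sector}
Let $\delta>0$. Locally uniformly in $\tau\in\mathcal U$, the operator $A_\tau(z)$ is invertible for all small $z\neq0$ with $|\arg z|\ge\delta$. As $z\to0$ in this sector, $\Phi_zA_\tau(z)^{-1}\Phi_z^*$ is bounded and converges strongly to $\diag(M_\tau^{-1},0)$.
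\end{lemma}

\begin{proof}
We have $A_\tau(z)=T-z+\Phi_z^*Q\Phi_z$, where
\[
Q=\tau\diag\bigl(M-1,\ |z|^{-1}(K(\Omega-z)-K(\Omega))\bigr)
\]
stays in a compact set of compact operators. Both $B$ and $B^*$ are injective. By the polar decomposition and the spectral theorem, $R=\Phi_z(T-z)^{-1}\Phi_z^*$ and $R^*$ are bounded in the sector and converge strongly to $\diag(1,0)$. Hence $1+QR\to\diag(M_\tau,1)$ in norm. Now
\[
A_\tau(z)(T-z)^{-1}\Phi_z^*=\Phi_z^*(1+QR),
\]
and $\Phi_z^*$ is onto. So $A_\tau(z)$ is onto for small $z$, and it is invertible because its index is zero. Finally, $\Phi_zA_\tau(z)^{-1}\Phi_z^*=R(1+QR)^{-1}$.
\end{proof}

In particular, $\arg z_j\to0$. We will use Karamata's theorem for Stieltjes transforms \cite[Section 1.7]{BGT}. For $0<\alpha<n$ and a positive measure $\nu$ on $(0,\infty)$ with finite transform, it states that
\begin{equation}\label{eq:karamata}
\int\frac{\d\nu(x)}{(r+x)^{n}}\sim\int_0^\infty\frac{\d(\beta x^\alpha)}{(r+x)^{n}}\quad\Longleftrightarrow\quad\nu((0,r))\sim \beta r^\alpha ,
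\end{equation}
both as $r\to0$ and as $r\to\infty$.

\begin{proof}[Proof of Part 1 of Theorem~\ref{thm:general}]
Let $n=d+3$. Around each point of $\mathcal U$ we can choose a disc $\mathcal V$ and a radius $r_1$ with the following properties. For $\tau\in\mathcal V$, the operator $A_\tau(z)$ has a uniformly bounded inverse on $|z|=r_1$, and its characteristic values $z_j(\tau)$ in $0<|z|<r_1$ satisfy $|\arg z_j(\tau)|\le\pi/(4n)$. By Lemma~\ref{lem:zeros}, applied with cutoffs outside this sector and near $|z|=r_1$, the function
\[
\Psi_r(\tau)=\sum_j\bigl(1+r/z_j(\tau)\bigr)^{-n},\qquad r>0,
\]
is holomorphic in $\mathcal V$. Its terms have positive real part and modulus at most one. By Lemmas~\ref{lem:sector} and~\ref{lem:zeros}, only boundedly many $z_j(\tau)$ lie outside any given sector around the positive axis. Thus, for each $\delta>0$,
\[
|\Im\Psi_r|\le\delta\Re\Psi_r+C_\delta .
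\]

Suppose that $\Re\Psi_r(\tau_1)\to\infty$ as $r\to0$ for one $\tau_1\in\mathcal V$. The functions $\Psi_r/\Re\Psi_r(\tau_1)$ then form a normal family whose limits are real-valued, and so they converge to $1$ on $\mathcal V$. A change of $r_1$ alters $\Psi_r$ by $O(1)$. Following a chain of discs from $0$ to $1$, we get $\Psi_r(1)\sim\Psi_r(0)$.

Since $\arg z_j\to0$, we also have $\Psi_r(1)\sim\sum_j(1+r/|z_j|)^{-n}$. The claim follows from \eqref{eq:BS} and from \eqref{eq:karamata}, applied to the counting measures of the reciprocal eigenvalues of $T$ and of the numbers $1/|z_j|$.
\end{proof}

\subsection{The scattering matrix and the widths}
For $\omega\neq\Omega$ not a resonance and $a\in L^2(\Sp)$, define
\[
\phi_a=A(\omega)^{-1}vF(\bar\omega)^*a,\qquad S(\omega)a=a-2\iu F(\omega)v\phi_a .
\]
The operator $S(\omega)-1$ is of trace class.

\begin{lemma}\label{lem:S}
For $\omega$ near $\Omega$ we have
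\begin{equation}\label{eq:energy}
\|a\|^2-\|S(\omega)a\|^2=4\Im\omega\,\bigl(\|\phi_a\|^2+\mathfrak q_\omega(v\phi_a,a)\bigr).
\end{equation}
The quadratic form $\mathfrak q_\omega(f,a)$ is bounded with respect to $\|f\|_{-1}+\|\Theta a\|$, depends continuously on $\omega$ in a full neighbourhood of $\Omega$, and satisfies
\begin{equation}\label{eq:q}
|\mathfrak q_\omega(v\phi_a,a)|\le\tfrac12\|\phi_a\|^2+C\|\Theta a\|^2 .
\end{equation}
Moreover, $\det S(\Omega-z)\to\det S_0$ as $z\to0$ with $|\arg z|\ge\delta$. Finally, $\sum_j\Gamma_j<\infty$ and
\begin{equation}\label{eq:blaschke}
\det S(\omega)=e^{2\iu\vartheta(\omega)}\prod_j\frac{\omega-\bar\omega_j}{\omega-\omega_j},
\end{equation}
where $\vartheta$ is holomorphic in a neighbourhood of $\Omega$ and real on the real axis.
\end{lemma}

\begin{proof}
Put $f=v\phi_a$. The left side of \eqref{eq:energy} equals $4\Im\la F(\omega)f,a\ra-4\|F(\omega)f\|^2$, while $\la F(\bar\omega)f,a\ra=\la\phi_a,A(\omega)\phi_a\ra$. This gives \eqref{eq:energy} with
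\[
\Im\omega\;\mathfrak q_\omega(f,a)=\Im\la f,(P(\omega)-\Lambda^{-1})f\ra-\|F(\omega)f\|^2+\Im\la(F(\omega)-F(\bar\omega))f,a\ra .
\]
The right side is a real-analytic family of bounded forms. It vanishes for real $\omega$ by \eqref{eq:jump}, so it is divisible by $\Im\omega$.

The map $\phi\mapsto v\phi\in H^{-1}$ is compact and $K(\Omega)$ is injective. Hence $\|v\phi\|_{-1}\le\delta\|\phi\|+C_\delta\|K(\Omega)\phi\|$ for every $\delta>0$. For $\omega$ close to $\Omega$ we may replace $K(\Omega)$ by $A(\omega)$ at the cost of doubling $\delta$. As $\|A(\omega)\phi_a\|\le C\|\Theta a\|$, we obtain \eqref{eq:q}.

Next, with $\omega=\Omega-z$,
\[
F(\omega)v=\bigl(F_0,\ |z|^{-1/2}(F(\omega)-F)v\bigr)\Phi_z .
\]
The first factor converges to $(F_0,0)$ in Hilbert--Schmidt norm, and likewise with $\bar\omega$ in place of $\omega$. By Lemma~\ref{lem:sector}, $S(\omega)\to S_0$ in trace norm in the stated sectors.

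By \eqref{eq:jump}, $\det S(\omega)=\det\bigl(A(\omega)^{-1}A(\bar\omega)^*\bigr)$. This function is meromorphic in a punctured disc around $\Omega$. Its poles are the non-real $\omega_j$ and its zeros are their conjugates, with multiplicities. By \eqref{eq:energy} and \eqref{eq:q}, it has modulus one on the real axis, and in the upper half-disc
\[
|\det S|^2\le\exp\tr(S^*S-1)\le e^{C\Im\omega}.
\]
The Blaschke condition gives $\sum\Gamma_j<\infty$, so the product $\mathcal B$ in \eqref{eq:blaschke} converges.

The function $\log|\det S/\mathcal B|$ is harmonic in the punctured disc and vanishes on the real axis. It is bounded above in a smaller upper half-disc, by the maximum principle applied to the partial products. In polar coordinates around $\Omega$ it has the form $\sum_{n\ge1}(\alpha_nr^n+\beta_nr^{-n})\sin n\theta$. The upper bound and the inequality $|\sin n\theta|\le n\sin\theta$ force $\beta_n=0$ for $n\ge2$ and $\beta_1\le0$. Since $|\mathcal B|\le1$ in the upper half-plane and $|\det S(\Omega+\iu y)|\to1$ as $y\downarrow0$, we also have $\beta_1=0$. This proves \eqref{eq:blaschke}.
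\end{proof}

Let $(a_l)$ be an orthonormal basis of $L^2(\Sp)$. We differentiate $\log|\det S|$ with respect to $\Im\omega$ at a real point $\omega=\Omega+r$, with $r>0$ small. Comparing \eqref{eq:energy} with \eqref{eq:blaschke} gives the time delay formula
\begin{equation}\label{eq:delay}
\sum_j\frac{\Gamma_j}{|r+z_j|^2}+\vartheta'(\Omega+r)=\sum_l\bigl(\|\phi_{a_l}\|^2+\mathfrak q_{\Omega+r}(v\phi_{a_l},a_l)\bigr).
\end{equation}

\begin{proof}[Proof of Part 2 of Theorem~\ref{thm:general}]
After absorbing finitely many factors of \eqref{eq:blaschke} into $\vartheta$, we may assume that $0\le\arg z_j\le\pi/4$. At $\omega=\Omega+r$ the product equals $\exp(-2\iu\sum_j\arg(r+z_j))$, and it has a limit as $r\downarrow0$. The sum in the exponent is continuous in $r$, so it remains bounded. By monotone convergence, $\sum_j\arg z_j<\infty$. This is the first claim.

Suppose that $\sum_j\Gamma_j/|z_j|^2<\infty$. By \eqref{eq:delay} and \eqref{eq:q}, $\phi_a$ then stays bounded as $r\downarrow0$, for every $a$. A weak limit point $\phi$ satisfies $K(\Omega)\phi=vF^*a$. This contradicts Lemma~\ref{lem:virial}.
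\end{proof}

\section{Widths for smooth inclusions}\label{sec:smooth}

In this section $\rho=\rho_0\one_D$, where $\rho_0>0$ and $D\subset\R^d$ is a bounded open set with $C^\infty$ boundary. Neither $D$ nor its complement needs to be connected.

\begin{theorem}\label{thm:smooth}
For every $d\ge1$ and all $\rho_0,\Omega>0$, the following statements hold.
\begin{enumerate}
\item There is a constant $C$ such that $\Gamma_j\le C|z_j|^3$ for all $j$. More strongly,
\[
\sum_{|\Re z_j-r|\le r^2}\Gamma_j\le Cr^3,\qquad r>0 .
\]
\item There is a constant $\kappa>0$ such that
\[
\sum_{|z_j|<r}\Gamma_j=\kappa r^2+o(r^2),\qquad r\to0 .
\]
\end{enumerate}
\end{theorem}

Rescaling lengths and frequencies by $\sqrt{\rho_0}$, we assume that $\rho_0=1$. The constant $\kappa$ is then given by \eqref{eq:kappa}. The space $Y$ now consists of the elements of $H^{-1/2}(\R^d)$ supported in $\overline D$, and its dual is $H^{1/2}(D)$.

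\subsection{A problem on the half-line}
On $\R$, put $\Lambda_\pm=(1\pm\p_t)^{1/2}$ and $\Lambda_1=\Lambda_+\Lambda_-$. Let $\one_\pm$ be the indicator of $\pm t>0$, and write $\tilde U(s)=\int_0^\infty e^{-st}U\d t$. The basic boundary singularity is
\begin{equation}\label{eq:f0}
f_0=\Lambda_+(\one_+e^{-t})=\one_+\frac{e^{-t}}{\sqrt{\pi t}}=\frac{\one_+}{\pi}\int_1^\infty\frac{e^{-st}}{\sqrt{s-1}}\d s .
\end{equation}
If $p\in H^1(\R)$, then $\one_+(p-p(0)e^{-t})\in H^1(\R)$. Therefore
\begin{equation}\label{eq:split}
\Lambda_+\one_+p=p(0)f_0+p_1,\qquad \|p_1\|_{1/2}\le C\|p\|_1,\quad p_1=0\text{ for }t<0 .
\end{equation}

For $0<\mu\le1/2$, let $b$ be the outer function in $\Re s>0$ with $|b(\iu\xi)|^2=1+\mu\la\xi\ra$ that is positive on the positive axis. Poisson's formula gives
\[
\log b(s)=\frac1\pi\int_0^\infty\frac{\log\bigl(1+\mu\sqrt{1+s^2x^2}\bigr)}{1+x^2}\d x .
\]
Uniformly in $\mu$,
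\begin{equation}\label{eq:b}
1\le|b(s)|\asymp|1+\mu s|^{1/2},\qquad|\log b(s)|\le C|\mu(1+s)|^{3/4},\qquad\Bigl|\frac{b'(s)}{b(s)}\Bigr|\le\frac C{|1+s|}.
\end{equation}
The first estimate follows by comparing boundary values of outer functions. The second follows from $|\log(1+w)|\le C|w|^{3/4}$ for $\Re w\ge0$. For the third, differentiate under the integral and split it at $x=2/|s|$.

Put $b_\pm=b(\pm\p_t)$, so that $b_+b_-=1+\mu\Lambda_1$. By the Paley--Wiener theorem, $b_\pm$, $\Lambda_\pm$ and their inverses preserve support in $\pm t\ge0$.

\begin{lemma}\label{lem:1D}
There is a function $\ell(\lambda)\asymp\log(2+\lambda)$ with the following property. Let $\lambda>0$, $p,q\in H^1(\R)$, $h\in L^2(\R)$ and $U\in H^{1/2}(\R)$. If
\[
(\Lambda_1-\lambda\one_+)U=h-\Lambda_+\one_+q,
\]
then
\[
\Bigl|\la\Lambda_+\one_+p,U\ra-\frac{\ell(\lambda)}\lambda\,\overline{p(0)}\,q(0)\Bigr|\le C\lambda^{-1/2}\|p\|_1\bigl(\|U\|+\|h\|+\lambda^{-1/2}\|q\|_1\bigr).
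\]
\end{lemma}

\begin{proof}
For $\lambda\le2$ we take $\ell=1$ and use the bound $\|U\|_{1/2}\le C(\|U\|+\|h\|+\|q\|)$. Let $\lambda>2$ and $\mu=1/\lambda$. We normalize $\|p\|_1$ and the last bracket to be one, and decompose $p$ and $q$ as in \eqref{eq:split}.

Using the equation at frequencies below $\lambda$, and $\|U\|\le1$ at frequencies above $\lambda$, we find
\begin{equation}\label{eq:minushalf}
\|\one_+U\|_{-1/2}\le C\mu^{1/2}.
\end{equation}
Thus $|\la p_1,U\ra|\le C\mu^{1/2}$, and it remains to study $\la f_0,U\ra$.

Let $q_2$ be the part of $q_1$ with frequencies below $\lambda$. Then $\|q_1-\one_+q_2\|+\mu\|q_2\|_1\le C$ and $\mu\|q_2\|_{1/2}\le C\mu^{1/2}$. Replacing $U$ by $U-\mu q_2$, we may therefore assume that
\[
(\Lambda_1-\lambda)\one_+U+\Lambda_1\one_-U=h-q(0)f_0,\qquad\|U\|+\|h\|+\mu^{1/2}|q(0)|\le C .
\]
With $k=(\lambda^2-1)^{1/2}$ we have $\Lambda_1-\lambda=-\mu(\p_t^2+k^2)(b_+b_-)^{-1}$. Define
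\[
w=\mu\,b_+^{-1}\Lambda_+^{-1}\one_+U,\qquad R=b_-\Lambda_+^{-1}h .
\]
Then $w\in H^1(\R)$ vanishes for $t\le0$, and $|\hat R|^2=(\mu+\la\xi\ra^{-1})|\hat h|^2$. We apply $b_-\Lambda_+^{-1}$ to the equation. The term $b_-\Lambda_-\one_-U$ vanishes for $t>0$, and so
\[
w''+k^2w=q(0)b(1)e^{-t}-R,\qquad t>0 .
\]
In particular $w\in H^2(0,\infty)$, and the Laplace transform gives
\begin{equation}\label{eq:laplace}
\frac{\mu(s^2+k^2)}{b(s)\sqrt{1+s}}\,\tilde U(s)=w'(0)+\frac{q(0)b(1)}{1+s}-\tilde R(s).
\end{equation}

At $s=1+\iu k$ we have $|\tilde U(s)|\le C$, $|s^2+k^2|\le C\lambda$ and
\[
|\tilde R(s)|^2\le C\int_\R\frac{\mu+\la\xi\ra^{-1}}{1+(\xi-k)^2}\d\xi\le C\mu .
\]
Hence $|w'(0)|\le C\mu^{1/2}$. For real $s\ge1$ we have $|\tilde R(s)|\le Cs^{-1/2}$. Now \eqref{eq:laplace} and \eqref{eq:b} give
\[
\tilde U(s)=\frac{\lambda\,q(0)\,b(1)b(s)}{\sqrt{1+s}\,(s^2+k^2)}+O\Bigl(\frac1{s+\lambda}\Bigr).
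\]
By \eqref{eq:f0}, $\la f_0,U\ra=\pi^{-1}\int_1^\infty(s-1)^{-1/2}\tilde U(s)\d s$. The error term contributes $O(\mu^{1/2})$. The lemma follows with
\[
\ell(\lambda)=\frac{\lambda^2b(1)}\pi\int_1^\infty\frac{b(s)\d s}{\sqrt{s^2-1}\,(s^2+k^2)}\asymp\log\lambda .\qedhere
\]
\end{proof}

\subsection{An a priori estimate}
We identify a collar of $\p D$ with a part of the cylinder $\mathcal C=\p D\times\R$. Here $t$ is the signed distance to $\p D$, positive in $D$. Functions are multiplied by the square root of the Jacobian, so that the identification is unitary. A \emph{cutoff} is a real smooth function $\zeta(t)$, supported in the collar and equal to one near $t=0$. On $\mathcal C$ we put
\[
m=(1-\Delta_{\p D})^{1/2},\qquad\Xi_\pm=(m\pm\p_t)^{1/2},\qquad\Xi=\Xi_+\Xi_- ,
\]
with $m=1$ if $d=1$. The principal symbols of $\Xi$ and $\Lambda$ agree on covectors with zero tangential component. By the pseudodifferential calculus,
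\begin{equation}\label{eq:compare}
\Xi\zeta-\zeta\Lambda=Z_0+\sum_lV_lZ_l .
\end{equation}
The sum is finite, the $V_l$ are vector fields on $\p D$, and the $Z_l$ have order zero. The vector fields can be moved to the right at the cost of changing $Z_0$.

Let $\E$ be the space of $f\in Y$ with finite norm $\|f\|_\E=\|\Lambda^{-1}f\|_{H^{3/2}(D)}$. The following description of $\E$ is of a classical kind \cite{Eskin,Grubb}.

\begin{lemma}\label{lem:edge}
If $f\in\E$ and $\zeta$ is a cutoff, then $\zeta f=\Xi_+\one_+p$, where
\[
\|p\|_{H^1(\mathcal C)}+\|(1-\zeta)f\|_{1/2}\le C\|f\|_\E .
\]
The \emph{edge coefficient} $\gamma f=p|_{t=0}$ does not depend on $\zeta$, and it vanishes only if $f\in L^2$. If $P(\Omega)f$ coincides in $D$ with a smooth function on $\R^d$, then $\gamma f$ is smooth.
\end{lemma}

\begin{proof}
Extend $(\Lambda^{-1}f)|_D$ to $e\in H^{3/2}(\R^d)$. Then $W=e-\Lambda^{-1}f\in H^{1/2}$ vanishes in $D$, and solves the coercive Dirichlet problem $\Lambda W=\Lambda e$ outside $\overline D$. Let $V$ be a compactly supported vector field tangent to $\p D$. Its flow preserves $D$, and $[\Lambda,V]$ has order one. Taking difference quotients along the flow gives $\|W\|_{1/2}+\|VW\|_{1/2}\le C\|e\|_{3/2}$.

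We have $f=\Lambda e-\Lambda W$, and $\Lambda W$ is smooth in the interior of $D$. This bounds $(1-\zeta)f$. By \eqref{eq:compare}, $\zeta f=g-\Xi\zeta W$ with $g\in H^{1/2}(\mathcal C)$. Thus
\[
\Xi_+^{-1}\zeta f=p-\Xi_-\zeta W,\qquad p=\Xi_+^{-1}g\in H^1(\mathcal C).
\]
The left side is an $L^2$ function supported in $t\ge0$, and $\Xi_-\zeta W$ is supported in $t\le0$. Hence $\Xi_+^{-1}\zeta f=\one_+p$. As in \eqref{eq:split}, it follows that
\begin{equation}\label{eq:edge}
\zeta f-\one_+(\pi t)^{-1/2}e^{-mt}\gamma f\in H^{1/2}(\mathcal C).
\end{equation}
The subtracted term is square-integrable near $t=0$ only if $\gamma f=0$, so \eqref{eq:edge} determines $\gamma f$.

In the last statement we can take $e$ to be a smooth function plus a pseudodifferential operator of order $-2$ applied to $f$. The difference quotient argument can then be iterated. It shows that $f\in H^{-1/2}$, $e\in H^{3/2}$ and $W\in H^{1/2}$ stay in these spaces under any number of tangent vector fields. The same then holds for $p\in H^1(\mathcal C)$ and vector fields on $\p D$.
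\end{proof}

\begin{lemma}\label{lem:bilinear}
Let $\lambda\ge1$, $f,n\in\E$, $h\in L^2(\R^d)$ and $u\in H^{1/2}(\R^d)$. If $(\Lambda-\lambda\one_D)u=h-n$, then
\[
\bigl|\la f,u\ra-\lambda^{-1}\la\gamma f,\ell(\lambda/m)\gamma n\ra_{L^2(\p D)}\bigr|\le C\lambda^{-1/2}\|f\|_\E\bigl(\|u\|+\|h\|+\lambda^{-1/2}\|n\|_\E\bigr).
\]
\end{lemma}

\begin{proof}
We have $|\la(1-\zeta)f,u\ra|\le C\|f\|_\E\|\one_Du\|_{-1/2}$, and the last norm is estimated as in \eqref{eq:minushalf}. Let $\zeta_1$ be a cutoff equal to one on the support of $\zeta$. Write $\zeta f=\Xi_+\one_+p$, $\zeta_1n=\Xi_+\one_+q$ and $U=\zeta_1u$. By \eqref{eq:compare},
\[
(\Xi-\lambda\one_+)U=h_1-\Xi_+\one_+q,\qquad\|m^{-1}h_1\|\le C(\|u\|+\|h\|).
\]
Expand in eigenfunctions of $m$. On the component with eigenvalue $m$, rescale $t$ by $m$ and apply Lemma~\ref{lem:1D} with parameter $\lambda/m$. The main term is $\lambda^{-1}\ell(\lambda/m)\overline{p(0)}q(0)$, and the error is at most
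\[
C\lambda^{-1/2}\|\Xi p\|\bigl(\|U\|+m^{-1}\|h_1\|+\lambda^{-1/2}m^{-1}\|\Xi q\|\bigr).
\]
Summing over the components with the Cauchy--Schwarz inequality proves the lemma.
\end{proof}

The next estimate is responsible for the exponent $3$.

\begin{prop}\label{prop:apriori}
Let $P=\Lambda^{-1}+E$. Suppose that $E$ and $E_1$ map $H^s$ to $H^{s+2}$ with norm at most $\beta$ for $-3/2\le s\le-1/2$. Suppose that the forms of $P$ and $P^*$ on $Y$ have the same kernel $N$, and that $N\cap L^2=\{0\}$. Let $\mu>0$ be small, and let $\phi,g\in L^2(D)$ satisfy
\[
(P+\mu E_1-\mu)\phi=g\quad\text{in }D .
\]
Then $\phi=n+\psi$, where $n\in N$ and
\begin{equation}\label{eq:apriori}
\|\psi\|_{-3/2}+\mu\|n\|_{-1/2}\le C\bigl(\mu^{3/2}\|\phi\|+\mu^{-1/2}\|g\|\bigr).
\end{equation}
The constant and the threshold for $\mu$ depend only on $D$, $\beta$ and $P$. If $\Re\la f,Pf\ra\ge\frac12\|f\|_{-1/2}^2$ on $Y$, they depend only on $D$ and $\beta$.
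\end{prop}

\begin{proof}
The space $N$ is finite-dimensional and contained in $\E$. By Lemma~\ref{lem:edge}, $\gamma$ is injective on it. Let $\Pi$ be a projection onto $N$ given by pairing with test functions, and put $n=\Pi\phi$ and $\psi=\phi-n$. Let $\lambda=1/\mu$ and normalize $\|\phi\|+\lambda^2\|g\|=1$.

The function $u=P\psi+\mu E_1\phi$ equals $\mu\phi+g$ in $D$. Therefore
\[
(\Lambda-\lambda\one_D)u=h-n,\qquad h=\Lambda E\psi+\mu\Lambda E_1\phi-\lambda g,
\]
and $\|u\|+\|h\|\le C(\|\psi\|_{-1}+\mu)$. We also have $\|E_1\phi\|_{1/2}\le C(\|\psi\|_{-1}+\|n\|_{-1/2})$. For $\|f\|_\E\le1$, Lemma~\ref{lem:bilinear} gives
\begin{equation}\label{eq:test}
\bigl|\la f,P\psi\ra-\mu\la\gamma f,\ell(\lambda/m)\gamma n\ra\bigr|\le C\mathcal R,\qquad
\mathcal R=\mu^{1/2}\|\psi\|_{-1}+\mu^{3/2}+\mu\|n\|_{-1/2}.
\end{equation}

First take $f$ proportional to $n$, so that $\la f,P\psi\ra=0$. Since $\gamma$ is injective on $N$, so is its composition with some finite rank spectral projection of $m$. Hence $\mu\log\lambda\,\|n\|_{-1/2}\le C\mathcal R$.

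Next let $\|e\|_{3/2}\le1$. The function $e-\Pi^*e$ annihilates $N$. By the Fredholm alternative, it equals $P^*f$ in $D$ for some $f\in Y$ with $\|f\|_{-1/2}\le C$. As $E^*$ maps $H^{-1/2}$ to $H^{3/2}$, we have $\|f\|_\E\le C$. Since $\la e,\psi\ra=\la f,P\psi\ra$, we conclude from \eqref{eq:test} that
\begin{equation}\label{eq:absorb}
\|\psi\|_{-3/2}+\mu\log\lambda\,\|n\|_{-1/2}\le C\mathcal R .
\end{equation}

Finally, split the frequencies of $\psi=\phi-n$ at $\la\xi\ra=\delta\lambda$. This gives
\[
\mu^{1/2}\|\psi\|_{-1}\le\delta^{1/2}\|\psi\|_{-3/2}+\delta^{-1}\mu^{3/2}+\delta^{-1/2}\mu\|n\|_{-1/2}.
\]
If we choose first $\delta$ and then $\mu$ small, the terms containing $\psi$ and $n$ are absorbed by the left side of \eqref{eq:absorb}.
\end{proof}

\subsection{The cubic bound}
\begin{proof}[Proof of Part 1 of Theorem~\ref{thm:smooth}]
Since $\sum\Gamma_j<\infty$, it suffices to consider small $r$. Let $\omega=\Omega-r+\iu r^2$. Given $g_0\in L^2(D)$ of norm one, let $\phi=(A(\omega)^*)^{-1}g_0$. Then $\|\phi\|\le r^{-2}$ by \eqref{eq:upper}.

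We apply Proposition~\ref{prop:apriori} with $\mu=r$, $P=P(\Omega)^*$, $E_1=r^{-1}(P(\omega)-P(\Omega))^*$ and $g=g_0+\iu r^2\phi$. The hypothesis $N\cap L^2=\{0\}$ holds by Lemma~\ref{lem:virial}. Since $F$ vanishes on $N$, we get
\[
|\la\phi_a,g_0\ra|=|\la a,F(\bar\omega)\phi\ra|\le C\|\Theta a\|\bigl(\|\psi\|_{-3/2}+r\|n\|_{-1/2}\bigr)\le Cr^{-1/2}\|\Theta a\| .
\]
Thus $\|\phi_a\|^2\le Cr^{-1}\|\Theta a\|^2$. By \eqref{eq:energy} and \eqref{eq:q}, the trace norm of $1-S^*S$ is $O(r)$, and so $-\log|\det S(\omega)|\le Cr$.

The $j$th factor in \eqref{eq:blaschke} has squared modulus $1-4r^2\Gamma_j/|\omega-\omega_j|^2$. It follows that
\[
\sum_j\frac{\Gamma_j}{(\Re z_j-r)^2+(\Gamma_j+r^2)^2}\le\frac Cr .
\]
Consider the indices with $|\Re z_j-r|\le r^2$. If one of them had $\Gamma_j\ge r^2$, this inequality would give $\Gamma_j\ge r/C$. That is impossible for small $r$, because $\arg z_j\to0$. The denominators of these terms are therefore at most $5r^4$, which proves the claim.
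\end{proof}

\subsection{Asymptotics of the total width}
For $a\in L^2(\Sp)$, the function $F^*a$ annihilates $N$. Since $\gamma$ is injective on $N$, there is a unique $f_a\in\E$ such that
\begin{equation}
P(\Omega)f_a=F^*a\ \text{ in }D,\qquad\gamma f_a\perp\gamma N\ \text{ in }L^2(\p D).
\end{equation}
This is the density induced on the perfect reflector by the incident wave $F^*a$. By Lemma~\ref{lem:edge} and its proof, $\gamma f_a$ is smooth and each of its Sobolev norms is $O(\|\Theta a\|)$. The constant in Theorem~\ref{thm:smooth} is
\begin{equation}\label{eq:kappa}
\kappa=\frac1{2\pi}\sum_l\int_{\p D}|\gamma f_{a_l}|^2 .
\end{equation}

\begin{proof}[Proof of Part 2 of Theorem~\ref{thm:smooth}]
We compute the right side of \eqref{eq:delay} up to $o(1)$, by adding a boundary layer to $f_a$.

\emph{Step 1: the boundary layer.} Take $b$ with $\mu=r$, and put $\varphi_r=b(1)^{-1}b_+^{-1}f_0\in L^2(0,\infty)$. Since $\Lambda_1^{-1}+r=b_+b_-\Lambda_1^{-1}$, we have
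\begin{equation}\label{eq:layer}
(\Lambda_1^{-1}+r)\varphi_r=e^{-t}/\sqrt2=\Lambda_1^{-1}f_0,\qquad t>0 .
\end{equation}
In particular $\varphi_r\in H^1(0,\infty)$. By \eqref{eq:b},
\[
|\hat\varphi_r-\hat f_0|\le C\la\xi\ra^{-1/2}\min(1,r\la\xi\ra)^{3/4},\qquad|\p_\xi\hat\varphi_r|\le C\la\xi\ra^{-3/2}.
\]
Consequently
\begin{equation}\label{eq:layerbounds}
\|\varphi_r-f_0\|_{-1/2}\to0,\qquad\|\varphi_r-f_0\|_{-3/2}\le Cr^{3/4},\qquad\|t\varphi_r\|_{1/2}\le C .
\end{equation}
Plancherel's theorem and \eqref{eq:f0} give
\begin{gather*}
\|\varphi_r\|^2=\frac1{2\pi b(1)^2}\int_\R\frac{\d\xi}{\la\xi\ra(1+r\la\xi\ra)}=\frac1\pi\log\frac2r+o(1),\\
\ell_r:=\int_0^\infty f_0\varphi_r\d t=\frac1{\pi b(1)}\int_1^\infty\frac{\d s}{b(s)\sqrt{s^2-1}}\asymp\log\frac1r .
\end{gather*}

Let $f\in\E$ have a smooth edge coefficient. By \eqref{eq:edge}, $f=f_1+\zeta\,\gamma f\otimes f_0$, where $f_1\in H^{1/2}(\R^d)$ is supported in $\overline D$. We define
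\[
f^{(r)}=f_1+\zeta\,\gamma f\otimes\varphi_r\in L^2(D).
\]
Then $f^{(r)}\to f$ in $H^{-1/2}$. By \eqref{eq:layerbounds}, $(1-\zeta^2)\varphi_r$ converges weakly in $H^{1/2}$. For two such densities $f$ and $g$ it follows that
\begin{align}
\la g^{(r)},f^{(r)}\ra&=\pi^{-1}\log(1/r)\,\la\gamma g,\gamma f\ra+c(g,f)+o(1),\label{eq:pair1}\\
\int_D\bar g\,f^{(r)}\d x&=\ell_r\,\la\gamma g,\gamma f\ra+O(1),\label{eq:pair2}
\end{align}
where $c(g,f)$ does not depend on $r$.

\emph{Step 2: the approximate solution.} Let $\alpha$ be smooth on $\p D$. By the adjoint of \eqref{eq:compare} and the identity $\Xi-\Lambda_1=(m^2-1)(\Xi+\Lambda_1)^{-1}$, the map $w\mapsto\Lambda(\zeta\alpha\otimes w)-\zeta\alpha\otimes\Lambda_1w$ is bounded from $H^s(\R)$ to $H^s(\R^d)$. Hence
\[
\|P(\Omega)(\zeta\alpha\otimes w)-\zeta\alpha\otimes\Lambda_1^{-1}w\|_{1/2}\le C_\alpha\|w\|_{-3/2}.
\]
We use this with $w=\varphi_r-f_0$. For $n\in N$, consider the residual
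\[
g_{r,n}=A(\Omega+r)(f_a+n)^{(r)}-F(\Omega+r)^*a\quad\text{in }D .
\]
By \eqref{eq:layer} and \eqref{eq:layerbounds},
\[
\|g_{r,n}\|_{H^{1/2}(D)}\le Cr^{3/4}\bigl(\|\Theta a\|+\|n\|_{-1/2}\bigr).
\]

We choose $n$ so that the residual annihilates $N$. Let $n'\in N$ have norm one. It annihilates both $F^*a$ and the range of $K(\Omega)$, and $\gamma n'\perp\gamma f_a$. So \eqref{eq:pair2} gives
\[
r^{-1}\la n',g_{r,n}\ra=\ell_r\la\gamma n',\gamma n\ra+O\bigl(\|\Theta a\|+\|n\|_{-1/2}\bigr).
\]
This expression is linear in $(a,n)$, and $\ell_r\to\infty$. For small $r$ it therefore vanishes for all $n'$ at a unique $n=n_r$, and $\|n_r\|_{-1/2}\le C\|\Theta a\|/\log(1/r)$.

With this choice, $g_{r,n_r}$ is the image under $B^*$ of an element of $Y_1$ of norm $O(r^{3/4}\|\Theta a\|)$. Lemma~\ref{lem:sector} gives $\|A(\Omega+r)^{-1}B^*\|\le Cr^{-1/2}$. Thus, at $\omega=\Omega+r$,
\[
\|\phi_a-(f_a+n_r)^{(r)}\|\le Cr^{1/4}\|\Theta a\| .
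\]
In particular, $\phi_a\to f_a$ in $H^{-1/2}$. By \eqref{eq:pair1} and the orthogonality $\gamma f_a\perp\gamma n_r$, the quantity
\[
\|\phi_a\|^2+\mathfrak q_{\Omega+r}(\phi_a,a)-\pi^{-1}\log(1/r)\,\|\gamma f_a\|^2
\]
has a limit as $r\to0$. It is also bounded by $C\|\Theta a\|^2$.

\emph{Step 3: the Tauberian argument.} Summing over the basis $(a_l)$ in \eqref{eq:delay}, we obtain by dominated convergence
\begin{equation}\label{eq:loglaw}
\sum_j\frac{\Gamma_j}{|r+z_j|^2}=2\kappa\log\frac1r+c_0+o(1).
\end{equation}
The left side tends to infinity by Theorem~\ref{thm:general}, so $\kappa>0$.

For large $j$, Part 1 gives $0\le(r+|z_j|)^2-|r+z_j|^2\le2r\Gamma_j\le Cr|z_j|^3$. Hence \eqref{eq:loglaw} also holds for $\Sigma(r)=\sum_j\Gamma_j(r+|z_j|)^{-2}$. This function is convex, and $\Sigma(r)-\Sigma(\sigma r)\to2\kappa\log\sigma$ for every $\sigma>0$. It follows that $-r\Sigma'(r)\to2\kappa$, that is,
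\[
\sum_j\frac{\Gamma_j}{(r+|z_j|)^3}\sim\frac\kappa r=\int_0^\infty\frac{\d(\kappa x^2)}{(r+x)^3}.
\]
An application of \eqref{eq:karamata} completes the proof.
\end{proof}

\section{Uniform asymptotics for high contrast inclusions}\label{sec:contrast}

Let $d\ge2$. We fix a profile $\rho$ and consider the densities $\rho_\eps(x)=\eps^{-1}\rho(x/\eps)$. The inclusions of \cite{HKSW} correspond to $\rho=s_0\one_D$. After rescaling, the resonances are the points $\omega=\Omega-z$ at which
\[
z-vG^kv,\qquad k=\eps(\Omega-z),
\]
is not invertible. Let $\mu_1\ge\mu_2\ge\dots>0$ be the eigenvalues of $L_0=vG^0v$, where $G^0=(-\Delta)^{-1/2}$. On $Y$ we have $\|f\|_{-1/2}^2\le\la f,G^0f\ra\le C\|f\|_{-1/2}^2$, so \eqref{eq:BS} gives $\mu_j\asymp j^{-1/d}$.

Choose $r_0\in(0,\Omega)$ different from all $\mu_j$, and let $j_0$ be the first index with $\mu_{j_0}<r_0$. If $r_0$ is close to $\Omega$, the indices $j\ge j_0$ cover all $\mu_j<\Omega$. Put $\eps_*=\eps$ for $d\ge3$ and $\eps_*=\eps|\log\eps|$ for $d=2$.

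\begin{theorem}\label{thm:uniform}
There are $\eps_0,C>0$ such that, for $0<\eps<\eps_0$, the resonances of $\rho_\eps$ in $|\omega-\Omega|<r_0$ can be listed with multiplicity as $\omega_j(\eps)$, $j\ge j_0$, in such a way that the following estimates hold for all $j\geq j_0$.
\begin{enumerate}
\item For every profile $\rho$,
\[
\Bigl|\log\frac{\Omega-\omega_j(\eps)}{\mu_j}\Bigr|\le C\eps_*\log(1+j),\qquad|\Im\omega_j(\eps)|\le C\eps^{d-1}|\Omega-\omega_j(\eps)| .
\]
In particular, $\sup_j|\omega_j(\eps)-(\Omega-\mu_j)|\le C\eps_*$.
\item If $\rho=s_0\one_D$ and $D$ has smooth boundary, then
\[
|\omega_j(\eps)-(\Omega-\mu_j)|\le C(\eps\mu_j^2+\eps_*\mu_j^3),\qquad|\Im\omega_j(\eps)|\le C\eps^{d-1}\mu_j^3 .
\]
If in addition $d\ge3$, then $\Omega-\mu_j-\Re\omega_j(\eps)\ge\eps\mu_j^2/C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $G^k=G^0+E_k+\iu W_k$, where $W_k=F(\bar k)^*F(k)$. By \eqref{eq:jump}, $E_k$ is symmetric for real $k$. By Appendix~\ref{app:G}, $\chi E_k\chi$ is the sum of an operator of order $-2$ of size $O(\eps)$ and a smoothing operator of size $O(\eps_*)$. The operator $\chi W_k\chi$ is smoothing and of size $O(\eps^{d-1})$. In particular, for $f\in Y$,
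\begin{equation}\label{eq:EW}
|\la f,E_kf\ra|\le C\eps\|f\|_{-1}^2+C\eps_*\|f\|_{-3/2}^2,\qquad|\la f,W_kf\ra|\le C\eps^{d-1}\|f\|_{-3/2}^2 .
\end{equation}
These bounds hold in a neighbourhood of $|z|\le r_0$, and hence also for the derivatives in $z$. We turn on the two perturbations one after the other, using
\[
\K=v(G^0+\sigma E_k+\tau W_k)v,\qquad0\le\sigma\le1,\quad|\tau|<2 .
\]
As $\eps\to0$, $\K\to L_0$ uniformly in $\mathfrak S_{d+1}$. Thus $z-\K$ has a uniformly bounded inverse near $|z|=r_0$.

\emph{Step 1: localization.} Let $\K\phi=z\phi$, with $0<|z|<r_0$ and $\|\phi\|=1$, and put $f=v\phi$. Pairing with $\phi$ gives $z=\la f,G^0f\ra(1+O(\eps_*))$. Hence $\arg z=O(\eps_*)$ and $\|f\|_{-1/2}^2\le2|z|$. Since $|\Im\la f,E_kf\ra|\le C\eps_*|\Im z|$, taking imaginary parts gives
\begin{equation}\label{eq:imz}
|\Im z|\le C|\tau|\eps^{d-1}\|f\|_{-3/2}^2\le C\eps^{d-1}|z| .
\end{equation}

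In the smooth case we apply Proposition~\ref{prop:apriori} to the coercive operator $G^0+\sigma E_k+\tau W_k$, cut off as in \eqref{eq:P}, with $E_1=0$ and $\mu=\Re z/s_0$. This yields
\[
\|f\|_{-3/2}^2\le C\bigl(|z|^3+|\Im z|^2/|z|\bigr)\le C(|z|^3+|\Im z|),
\]
an estimate that is trivial when $|z|$ is not small. Together with \eqref{eq:imz}, it gives
\begin{equation}\label{eq:imz2}
|\Im z|\le C\eps^{d-1}|z|^3,\qquad\|f\|_{-3/2}^2\le C|z|^3,\qquad\|f\|_{-1}\asymp|z| .
\end{equation}
In the last relation, the upper bound follows by interpolation and the lower bound from $|z|=\|\K\phi\|\le C\|f\|_{-1}$.

\emph{Step 2: the self-adjoint part.} Let $\tau=0$. By Step 1, the characteristic values are real and positive. They are semisimple, because $\p_z(z-\K)=1+O(\eps_*)$ is positive definite for real $z$.

For $z\in[0,r_0]$, the $j$th eigenvalue of $\K$ equals $\mu_j(1+O(\eps_*))$ by the min-max principle, and it is Lipschitz in $(\sigma,z)$ with constant $O(\eps_*)$. As a function of $z$, it thus has exactly one fixed point $x_j(\sigma)$ if $j\ge j_0$, and none if $j<j_0$. The $x_j(\sigma)$ are all the characteristic values, with multiplicity. They are Lipschitz in $\sigma$, and
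\begin{equation}\label{eq:xj}
x_j(0)=\mu_j,\qquad x_j(\sigma)=\mu_j(1+O(\eps_*)).
\end{equation}

Let $x_j$ be differentiable at $\sigma$. By compactness, unit null vectors at a suitable sequence $\sigma_i\to\sigma$ converge to a unit null vector $\phi$ at $\sigma$. Pairing their equations with $\phi$ and passing to the limit, we find
\[
x_j'(\sigma)\bigl(1-\la\phi,\p_z\K\,\phi\ra\bigr)=\la v\phi,E_kv\phi\ra .
\]
In the smooth case, \eqref{eq:EW} and \eqref{eq:imz2} now give
\begin{equation}\label{eq:xj2}
|x_j(1)-\mu_j|\le C(\eps\mu_j^2+\eps_*\mu_j^3).
\end{equation}
If $d\ge3$, then $\la f,E_kf\ra\ge\frac k2\|f\|_{-1}^2$ for small $k>0$, by Appendix~\ref{app:G}. In the smooth case this gives $x_j(1)-\mu_j\ge\eps\mu_j^2/C$.

\emph{Step 3: the radiative part.} Let $\sigma=1$. The resonances correspond to $\tau=\iu$. By Lemma~\ref{lem:zeros}, at most $Cr^{-q}$ characteristic values satisfy $|z|>r$, where $q=d+1$ and $C$ does not depend on $\eps$ or $\tau$.

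We apply Lemma~\ref{lem:match} with $\eta=C\eps^{d-1}$. For a general profile we take $w=-\log z$ and $\mathcal N(x)=C(1+e^{qx})$. In the smooth case we take $w=z^{-2}$ and $\mathcal N(x)=C(1+|x|)^{q/2}$. The condition $|\Im w|\le\eta$ follows from \eqref{eq:imz} and \eqref{eq:imz2}, respectively. The holomorphy required in Lemma~\ref{lem:match} follows from Lemma~\ref{lem:zeros}. Indeed, we may cut off the summand near $|z|=r_0$ and just outside the component of $|\Im w|\le\eta$ that contains the positive axis. For small $\eta$, the factor $e^{-\Re w/2\eta}$ supplies the necessary decay at $z=0$.

We obtain a listing $z_j=\Omega-\omega_j(\eps)$, $j\geq j_0$, which in the two cases satisfies
\[
\Bigl|\log\frac{z_j}{x_j(1)}\Bigr|\le C\eps^{d-1}\log(1+j)\qquad\text{and}\qquad|z_j-x_j(1)|\le C\eps^{d-1}\mu_j^3\log(1+j),
\]
respectively. Since $\mu_j\log(1+j)$ is bounded, the last expression is at most $C\eps^{d-1}\mu_j^2$. The theorem follows by combining these bounds with Steps 1 and 2.
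\end{proof}

We record some consequences of the three theorems.
\begin{enumerate}
\item (Uniformity of the expansions in \cite{HKSW}) By Part 1 of Theorem~\ref{thm:uniform}, the quantities
\[
\eps_*^{-1}\bigl(\Re\omega_j(\eps)-\Omega+\mu_j\bigr)\qquad\text{and}\qquad\eps^{1-d}\Im\omega_j(\eps)
\]
tend to zero as $j\to\infty$, uniformly in small $\eps$. For $d=2,3$ and $\rho=s_0\one_D$, their limits as $\eps\to0$ are computed in \cite[Theorems 3.7 and 3.8]{HKSW} for each simple $\mu_j$. Those expansions therefore hold with remainders $o(\eps_*)$ and $o(\eps^{d-1})$, uniformly over all simple $\mu_j<\Omega$.

\item (Optimality of the exponent $2$) By Part 2 of Theorem~\ref{thm:smooth}, every smooth inclusion satisfies $\sum_j\Gamma_j/|z_j|^p<\infty$ for all $p<2$. The universal divergence in Theorem~\ref{thm:general} is therefore sharp in every dimension.

\item (Optimality of the exponent $3$) The same formula shows that the bound $Cr^3$ for a window of length $2r^2$ has the correct order for every smooth $D$. For a ball, the exponent is optimal for individual widths as well. Indeed, all the operators then commute with the orthogonal group, so \eqref{eq:loglaw} holds for each degree of spherical harmonics separately. As $\kappa>0$, the series $\sum\Gamma_j/|z_j|^2$ diverges for at least one degree. For a fixed degree the embedding of $H^1(D)$ in $L^2(D)$, and hence $K(\omega)$, belongs to $\mathfrak S_q$ for all $q>1$. By Lemma~\ref{lem:zeros}, the resonances of that degree satisfy $\sum|z_j|^{1+\delta}<\infty$ for all $\delta>0$. This rules out a bound $\Gamma_j\le C|z_j|^{3+\delta}$.
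\end{enumerate}

\section{Discussion}\label{sec:discussion}

Every atomic cloud has infinitely many decaying resonances near the atomic frequency. Their real parts are governed to leading order by the bulk quantity $\int\rho^d$. For a homogeneous smooth cloud, their widths are governed by the boundary, through the edge coefficient of the density induced on a perfect reflector. The following questions are not resolved here.
\begin{enumerate}
\item (Rough inclusions) We do not know whether the cubic bound holds for Lipschitz domains. We have also not determined whether the factor $\log(1+j)$ in Part 1 of Theorem~\ref{thm:uniform} is necessary.
\item (Other expansions) We do not claim that the full higher order remainders of \cite{HKSW} are uniform in $j$, since they may depend on the gaps between the $\mu_j$. The logarithmic scaling used there for $d=1$ is covered by Theorems~\ref{thm:general} and~\ref{thm:smooth} for each fixed $\eps$, but not uniformly in $\eps$.
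\item (Dynamics) It is natural to ask what rate of decay of the atomic population results from the distribution of widths in Theorem~\ref{thm:smooth}.
\end{enumerate}

\appendix

\section{Properties of the Green's function}\label{app:G}

For $\Im\omega>0$, the operator $G^\omega$ is the Fourier multiplier $(|\xi|-\omega)^{-1}$. Let $|\omega|<R/2$, and let $\varrho\in C_c^\infty([0,\infty))$ equal one on $[0,R]$. The part $(1-\varrho(|\xi|))/(|\xi|-\omega)$ is a classical symbol, holomorphic in $\omega$, which differs from $\la\xi\ra^{-1}$ by a symbol of order $-2$. The remaining part is convolution with
\begin{equation}\label{eq:low}
\int_0^\infty\frac{\varrho(s)s^{d-1}J(sx)}{s-\omega}\d s,\qquad J(x)=\frac1{(2\pi)^d}\int_{\Sp}e^{\iu\theta\cdot x}\d\theta .
\end{equation}
Since $J$ is entire, we may replace $[0,R]$ by the segment from $0$ to $-\iu R$ followed by a quarter circle. This continues \eqref{eq:low} to $\Re\omega>0$ as a smooth function of $x$. The kernel of $(G^{\bar\omega})^*$ is given by the reflected contour. The two kernels differ by the residue $2\pi\iu\,\omega^{d-1}J(\omega x)$, which proves \eqref{eq:jump}.

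For $d=1$ and $k>0$, the kernel of $G^k$ is
\[
\iu e^{\iu k|x|}+\frac1\pi\int_0^\infty\frac{se^{-s|x|}}{s^2+k^2}\d s .
\]
It is bounded for $|x|\ge1$, together with its derivative.

Now let $d\ge2$, and let $k\to0$ in a closed subsector of $\Re k>0$. Take $R=1$. The high frequency part of $(G^k-G^0)/k$ has the symbol $(1-\varrho)/(|\xi|(|\xi|-k))$, which is of order $-2$ uniformly in $k$. The low frequency part is \eqref{eq:low} with $\omega=k$ and with $s^{d-2}$ in place of $s^{d-1}$. On the deformed contour we have $|s-k|\ge(|s|+|k|)/C$. Locally in $x$, and with all derivatives, this part is therefore $O(|\log|k||)$ for $d=2$ and $O(1)$ for $d\ge3$. This gives the bounds on $E_k$ used in Section~\ref{sec:contrast}.

For $d\ge3$, dominated convergence also shows that $\chi E_k\chi/k\to\chi(-\Delta)^{-1}\chi$ in norm from $H^{-1}$ to $H^1$. The form of the limit is at least $\|f\|_{-1}^2$ on $Y$.

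\section{Characteristic values of holomorphic families}\label{app:zeros}

\begin{lemma}\label{lem:zeros}
Let $q>1$. Let $\K(\tau,z)$ be a bounded holomorphic function with values in $\mathfrak S_q$, defined for $\tau$ in a disc and $z$ in a neighbourhood of $|z|\le r_1$. Suppose that $(z-\K)^{-1}$ is uniformly bounded on $|z|=r_1$. Let $z_j(\tau)$ be the characteristic values of $z-\K$ in $0<|z|<r_1$.
\begin{enumerate}
\item At most $Cr^{-q}$ of them satisfy $|z_j|>r$. The constant depends only on $q$, $r_1$, the neighbourhood and the assumed bounds.
\item Let $h$ be smooth in $0<|z|<r_1$ and zero near $|z|=r_1$, with $|h|+|\nabla h|=O(|z|^{q+1})$. If no $z_j(\tau)$ lies in the support of $\bar\p h$, then $\sum_jh(z_j(\tau))$ is holomorphic in $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $z_j$ are the zeros of the regularized determinant $\mathcal D=\det_{\lceil q\rceil}(1-\K/z)$. Its product formula and Weyl's inequality \cite{Simon} give $\log|\mathcal D|\le C|z|^{-q}$, and also $|\mathcal D|\ge1/C$ near $|z|=r_1$. Jensen's formula in an annulus reads
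\[
\frac1{2\pi}\int_0^{2\pi}\log|\mathcal D(re^{\iu\theta})|\d\theta=\sum_{|z_j|>r}\log\frac{|z_j|}r+O(1+|\log r|).
\]
This proves Part 1. It also shows that the mean of $\bigl|\log|\mathcal D|\bigr|$ over $|z|=r$ is $O(r^{-q})$.

Let $\chi_r(z)=\chi_1(z/r)$ be smooth, zero for $|z|\le r$ and one for $|z|\ge2r$. By the Cauchy--Pompeiu formula and an integration by parts,
\[
\sum_j(\chi_rh)(z_j)=-\frac1\pi\int_\C\frac{\p_z\mathcal D}{\mathcal D}\,\chi_r\,\bar\p h+\frac2\pi\int_\C\log|\mathcal D|\;\p_z(h\,\bar\p\chi_r).
\]
The first integral is holomorphic in $\tau$. The second is $O(r)$ uniformly in $\tau$, and so is $\sum_j((1-\chi_r)h)(z_j)$. Letting $r\to0$ proves Part 2.
\end{proof}

The next lemma follows an individual point of a sequence without any information on gaps. Its logarithmic factor corresponds to the one in Kahan's matrix inequality \cite{Kahan}.

\begin{lemma}\label{lem:match}
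For $|\tau|<2$, let $w_1(\tau),w_2(\tau),\dots$ be ordered by increasing real part, with $|\Im w_j|\le\eta$, and suppose that the sequence is infinite for $\tau=0$. Suppose that at most $\mathcal N(x)$ terms have real part at most $x$, where $\mathcal N\ge2$ and $\log\mathcal N$ has Lipschitz constant $q$. Suppose also that
\[
\Psi(\tau,\zeta)=\sum_j\frac1{1+e^{(w_j(\tau)-\zeta)/2\eta}}
\]
is holomorphic in $\tau$ for $|\Im\zeta|\le2\eta$. If $q\eta$ is below an absolute constant, then all the sequences are infinite, and
\[
|w_n(\tau)-w_n(0)|\le C\eta\log\mathcal N(\Re w_n(0)),\qquad|\tau|\le1,\quad n\ge1,
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
The exponents $u_j=(w_j-\zeta)/2\eta$ satisfy $|\Im u_j|\le3/2<\pi/2$. Hence each term $h_j=(1+e^{u_j})^{-1}$ has real part in $(0,1)$, and
\[
|h_j|\le e^{-\Re u_j},\qquad|1-h_j|\le e^{\Re u_j}.
\]
Since $\Re\Psi(0,\zeta)\to\infty$ as $\zeta\to+\infty$, Harnack's inequality gives the same limit for each $\tau$. Thus all the sequences are infinite.

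Fix $n$ and $\tau$, and put $x=\Re w_n(\tau)$ and $L=\log(8\mathcal N(x))$. If $\Re\zeta\ge x+2\eta L$, then $\Re\Psi\ge n-ne^{-L}\ge n-1/8$. If $\Re\zeta\le x-2\eta L$ and $q\eta\le1/4$, then
\[
\Re\Psi\le n-1+e^{-L}\int_0^\infty\mathcal N(x+2\eta s)e^{-s}\d s\le n-\frac34 .
\]
Moreover, $\pm\Im\Psi>0$ when $\eta<\pm\Im\zeta\le2\eta$. By the argument principle, the equation $\Psi(\tau,\zeta)=n-1/2$ has exactly one solution $\zeta_n(\tau)$ in the strip $|\Im\zeta|\le2\eta$. This solution is simple, and
\[
|\Im\zeta_n(\tau)|\le\eta,\qquad|\Re\zeta_n(\tau)-\Re w_n(\tau)|\le2\eta L .
\]
By the implicit function theorem, $\zeta_n$ is holomorphic in $|\tau|<2$. The Borel--Carath\'eodory inequality gives $|\zeta_n(\tau)-\zeta_n(0)|\le C\eta$ for $|\tau|\le1$. Therefore
\[
|w_n(\tau)-w_n(0)|\le C\eta\bigl(\log\mathcal N(\Re w_n(0))+q\,|w_n(\tau)-w_n(0)|\bigr),
\]
and the last term is absorbed when $q\eta$ is small.
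\end{proof}

\end{document}
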